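\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Robust universal dynamics in semigroup actions on the interval, and the regularity threshold for fast growth of periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\ZZ{\mathbb{Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\vphi{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
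\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We study semigroups generated by finitely many increasing embeddings of an interval into its interior. Asaoka, Shinohara and Turaev found an open region in which universal dynamics and arbitrarily fast growth of periodic points are $C^r$-generic. We prove that universality is an \emph{open} property in the $C^3$-topology, and that a $C^3$-universal semigroup with $C^r$ generators is $C^r$-universal, for $3\le r\le\infty$ and in the analytic case. Universal semigroups form an open and dense subset of the above region in all these regularities. We give an explicit example generated by an affine map and a quartic polynomial. We also show that arbitrarily fast growth is generic among the universal semigroups of a Denjoy--Carleman class exactly when the class is not quasi-analytic, and that every analytic semigroup has at most exponential growth.
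\end{abstract}

{\footnotesize 2020 \emph{Mathematics Subject Classification}: 37C35; 37C20, 37D30, 37E05.}

\section{Introduction}

How much of the complexity of a non-hyperbolic system survives a perturbation? The most extreme forms of such complexity are usually obtained by Baire's theorem. One produces a degenerate orbit by a small perturbation, unfolds it, and repeats the procedure infinitely often. The outcome is a residual set, and the method says little about a given system or its neighbors. In this paper we examine two phenomena of this kind, {\it fast growth of the number of periodic points} and {\it universal dynamics}.

By Artin and Mazur \cite{AM}, a dense set of smooth maps has at most exponential growth of isolated periodic points. Kaloshin \cite{K} showed that, nevertheless, any prescribed rate is exceeded generically in the Newhouse domain. Fast growth was later found near heterodimensional cycles in all smooth topologies \cite{AST2} and in generic families \cite{Be}. Analyticity excludes it for a single map of an interval \cite{MMS}, but not for area-preserving maps of surfaces \cite{As}.

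A system is universal if its iterates, read in suitable local coordinates, approximate all the dynamics of a given dimension. Universal maps are locally generic in several settings \cite{BD,GTS,Tu}. The recent paper of Mints and Turaev \cite{MT} proves this for smooth and analytic Newhouse domains in any dimension, and reviews the subject. In all these works the universal systems are obtained as a residual set.

Our starting point is the paper \cite{AST} of Asaoka, Shinohara and Turaev on semigroup actions on the interval, which model partially hyperbolic systems with a one-dimensional center. They define an open set $\cW^r$ of actions with three generators. Two generators form a blender, and the third has heteroclinic orbits along which the non-linearity and the Schwarzian derivative take both signs. Their main theorem states that a generic element of $\cW^r$, $r\le\infty$, is universal and has arbitrarily fast growth. They conjecture that universality is also generic in the analytic class $\cW^\omega$, and leave open whether super-exponential growth is generic there. We strengthen the theorem and settle both questions.

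\medskip
{\bf Main Result}:
{\it Let $3\le r\le\infty$ or $r=\omega$. The $C^r$-universal semigroups form a $C^3$-open set (Theorem~\ref{thm:robust}), which is dense in $\cW^r$ (Theorem~\ref{thm:dense}). In this set, arbitrarily fast growth of periodic points is generic for $r\le\infty$, and it is generic in a Denjoy--Carleman class if and only if the class is not quasi-analytic (Theorem~\ref{thm:growth}). No analytic semigroup has super-exponential growth (Theorem~\ref{thm:analytic}).}
\medskip

The first statement concerns all finitely generated actions, not only those in $\cW^r$. Its proof shows that universality is decided by a finite test: a semigroup which approximates thirteen specific maps with a certain fixed accuracy approximates every map with every accuracy. To our knowledge, no open set of universal systems was known. The two phenomena, which have a common source in \cite{AST}, are thus of different nature. Universality is robust and occurs for polynomials, whereas arbitrarily fast growth depends on the availability of bump functions.

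Let us describe the proof. Instead of perturbing the generators repeatedly, we keep them fixed and study the closure of the semigroup. Suppose that this closure contains all increasing affine maps from one local chart to another; we call such a pair of charts a {\it gate}. The sign conditions then put the flows of $\pm x^2\partial_x$ and $\pm x^3\partial_x$ in the closure, and these generate everything. We construct gates in two ways. The first uses a single cycle with non-resonant multipliers, and gives density. The second gives openness. We compose maps with positive Schwarzian derivative, choosing each one so that the $2$-jet of the composition at a point stays bounded. By the pigeonhole principle, some subword is close to the identity at a small scale. It is not the identity, as its Schwarzian derivative is positive. Its iterates converge, at a smaller scale, to a semiflow of translations, and this continuous family takes the place of perturbations.

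Several ingredients are borrowed. The sign conditions, and the passage to higher orders by commutators, come from \cite{AST}. Non-resonant cycles are exploited there and in \cite{LT}. Vector fields in the closure of a pseudogroup were constructed by Nakai \cite{N} and by Loray and Rebelo \cite{LR}, among others. The results closest to our local density statement are those of Belliart \cite{Bel}, for holomorphic pseudogroups containing two germs at the origin which are close to the identity and in general position, and of Rebelo and Silva \cite{RS}, for non-discrete groups of analytic circle diffeomorphisms. These works use inverses and analyticity. We have neither, and the need for the sign conditions reflects the lack of inverses. The approximation of embeddings by polynomial flows follows Anders\'en and Lempert \cite{AL}. Finding near-identity elements by the pigeonhole principle is an idea used for groups in \cite{DKN}.

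We make no claim about openness for $r=1,2$, and we do not decide whether every element of $\cW^r$ is universal.

\section{Main results}\label{sec:main}

\subsection{Semigroup actions and sign conditions}

Throughout the paper $r\in\{3,4,\dots,\infty,\omega\}$, where $C^\omega$ means real-analytic. Let $\cE^r$ be the set of $C^r$ maps $f:[0,1]\to(0,1)$ with $f'>0$. For a finite alphabet $\Lambda$, put $\cA^r(\Lambda)=(\cE^r)^\Lambda$. Given $\rho=(f_s)_{s\in\Lambda}$ and a word $\gamma=s_n\cdots s_1$ of length $|\gamma|=n$, we write $\rho^\gamma=f_{s_n}\circ\dots\circ f_{s_1}$, and we call this map a word as well. We often omit the symbol $\circ$.

The non-linearity $A(g)=g''/g'$ and the Schwarzian derivative $S(g)=A(g)'-\frac12A(g)^2$ satisfy
\begin{equation}\label{eq:cocycle}
A(g\circ h)=(A(g)\circ h)\cdot h'+A(h),\qquad
S(g\circ h)=(S(g)\circ h)\cdot(h')^2+S(h).
\end{equation}
Let $p,q$ be fixed points of $f$ with $f'(p)>1>f'(q)$, and let $z\in W^u(p)\cap W^s(q)$ be a heteroclinic point. Then $(p,q)$ is called a {\it repeller-attractor pair}. By the theorems of Sternberg \cite{St} and Koenigs, $f$ has increasing $C^r$ linearizing coordinates $\vphi$ at $p$ and $\psi$ at $q$. Move $z$ along its orbit into $\dom\vphi$, and take $k$ with $f^k(z)\in\dom\psi$. We denote by $\tau_A(z)$ and $\tau_S(z)$ the signs of $A$ and $S$ of the {\it transition map} $\psi f^k\vphi^{-1}$ at $\vphi(z)$. They do not depend on the choices.

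We say that $f$ is {\it signed} if it has repeller-attractor pairs $(p_i,q_i)$, $i=1,\dots,4$, not necessarily distinct, with heteroclinic points $z_i$ such that
\[
\tau_A(z_1)\tau_A(z_2)<0,\qquad \tau_S(z_3)\tau_S(z_4)<0 .
\]
We use two facts from \cite[Propositions 8.2 and 9.3]{AST}.
\begin{description}
\item[(F1)] Non-zero signs $\tau_A(z)$, $\tau_S(z)$ are unchanged by $C^3$-small perturbations of $f$. In particular, being signed is a $C^3$-open condition.
\item[(F2)] Every repeller-attractor pair $(p,q)$ has a heteroclinic point with $\tau_A=\sgn(p-q)$. If $f'(p)f'(q)\ne1$, it also has one with $\tau_S=\sgn(f'(p)f'(q)-1)$.
\end{description}

A pair $(f_1,f_2)$ is a {\it blender} on a closed interval $J$ if the closure of the forward orbit of each point of $J$ contains $J$. The set $\cW^r$ of \cite{AST} consists of the triples $(f_0,f_1,f_2)\in\cA^r(\{0,1,2\})$ such that, for some $J$, all pairs $C^1$-close to $(f_1,f_2)$ are blenders on $J$, and $f_0$ is signed with all $p_i,q_i$ in $\Int J$.

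\subsection{Universal dynamics}

We say that $\rho\in\cA^r(\Lambda)$ {\it realizes} $(\theta_1,\dots,\theta_N)\in(\cE^r)^N$ if $\theta_j=\Phi^{-1}\rho^{\gamma_j}\Phi$ for some words $\gamma_j$ and some $C^r$ diffeomorphism $\Phi$ from $[0,1]$ onto a subinterval. As in \cite{AST}, $\rho$ is {\it $C^r$-universal} if, for every $N$, each element of $(\cE^r)^N$ is a limit of tuples realized by $\rho$. For $r=\omega$ we require uniform convergence on a complex neighborhood of $[0,1]$.

We shall prove a stronger property. Put $\KK=\RR$ if $r\le\infty$, and $\KK=\CC$ if $r=\omega$. A {\it ball} is an open ball of $\KK$ with real center. If $r\le\infty$, an {\it embedding} is an increasing $C^r$ diffeomorphism between open intervals. If $r=\omega$, it is an injective holomorphic map on a simply connected domain symmetric about $\RR$, which is real and increasing on the real points. The inverse of an embedding is an embedding.

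We call $\rho$ {\it locally $C^r$-dense} if there is a ball $B$ such that every embedding $\theta$ with domain and image in $B$ is a limit of words of $\rho$. The convergence is in $C^r$ on compact subsets of $\dom\theta$. For $r=\omega$ this means uniform convergence of the holomorphic extensions on those sets.

\begin{rmk}\label{rmk:trivial}
Local $C^r$-density implies $C^r$-universality, with one affine $\Phi$ serving for all tuples. Indeed, take an increasing affine $\Phi$ sending the ball of radius $2$ about $0$ into $B$, and note that each element of $\cE^r$ extends to an embedding of a thin convex neighborhood of $[0,1]$. Also, $C^r$-universality implies $C^3$-universality, because $\cE^r$ is dense in $\cE^3$.
\end{rmk}

Let $\cU(\Lambda)$ be the set of $C^3$-universal elements of $\cA^3(\Lambda)$.

\begin{thm}\label{thm:robust}
The set $\cU(\Lambda)$ is open in $\cA^3(\Lambda)$. For $3\le r\le\infty$ or $r=\omega$, and $\rho\in\cA^r(\Lambda)$, the following are equivalent:
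\begin{enumerate}
\item $\rho\in\cU(\Lambda)$;
\item $\rho$ is $C^r$-universal;
\item $\rho$ is locally $C^r$-dense.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dense}
For every $(f_0,f_1,f_2)\in\cW^3$ there are arbitrarily small polynomials $P$ of degree at most $6$ such that $(f_0+P,f_1,f_2)$ is $C^3$-universal. Consequently, the $C^r$-universal elements form an open and dense subset of $\cW^r$, for $3\le r\le\infty$ and for $r=\omega$.
\end{thm}

For $r=\omega$ the last statement holds in any vector space topology finer than the $C^3$-topology. In Section~\ref{sec:example} we show that $\cU(\Lambda)\neq\emptyset$ as soon as $\#\Lambda\ge2$. One generator is not enough, since its powers commute.

\subsection{Growth of the number of periodic points}

Let $\Fix(g)$ be the set of fixed points of $g$, and $\Fix_a(g)$ the set of those where $g'<1$. Let $M=(m_k)_{k\ge0}$ be a non-decreasing, logarithmically convex sequence with $m_0=1$ and $m_k^{1/k}\to\infty$. The {\it Denjoy--Carleman class} $C^M$ (of Beurling type) is the Fr\'echet space of $f\in C^\infty([0,1])$ such that
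\[
\|f\|_L=\sup_{k\ge0}\frac{L^k\,|f^{(k)}|_\infty}{k!\,m_k}<\infty\quad\text{for all }L\ge1 .
\]
It is {\it quasi-analytic} if $\sum_k m_k/((k+1)m_{k+1})=\infty$. The Gevrey classes, where $m_k=(k!)^{\beta}$ with $\beta>0$, are not quasi-analytic. For $m_k=\prod_{j=1}^k\log^\beta(j+2)$ with $\beta>0$, the class is quasi-analytic exactly when $\beta\le1$.

\begin{thm}\label{thm:growth}
\begin{enumerate}
\item Let $\cF$ be $C^r([0,1])$ with $3\le r\le\infty$, or a class $C^M$ which is not quasi-analytic. For any sequence $(a_n)$ of positive integers, a generic element $\rho$ of the open subset $\cU(\Lambda)\cap\cF^\Lambda$ of $\cF^\Lambda$ satisfies
\[
\limsup_{n\to\infty}\frac{\max_{|\gamma|=n}\#\Fix_a(\rho^\gamma)}{a_n}=\infty .
\]
\item Let $\cF=C^M$ be quasi-analytic. Then every element of $\cA^3(\Lambda)\cap\cF^\Lambda$ has a neighborhood $\cN$ in $\cF^\Lambda$ and a sequence $(a_n)$ such that $\sum_{|\gamma|=n}\#\Fix(\rho^\gamma)\le a_n$ for all $\rho\in\cN$ and $n\ge1$.
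\end{enumerate}
\end{thm}

\begin{thm}\label{thm:analytic}
For every $\rho\in\cA^\omega(\Lambda)$ there is $C>0$ such that
\[
\sum_{|\gamma|=n}\#\Fix(\rho^\gamma)\le C^n\qquad\text{for all }n\ge1 .
\]
\end{thm}

\subsection{Organization of this paper}

Section~\ref{sec:generation} introduces closed semigroups and shows that a gate, together with the sign conditions, gives local density. Section~\ref{sec:connecting} contains two lemmas on gates between hyperbolic fixed points. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:cycle}, and Theorem~\ref{thm:robust} in Section~\ref{sec:robust}. Sections~\ref{sec:growth} and~\ref{sec:analytic} treat the growth of periodic points. The example with two generators is in Section~\ref{sec:example}.

\section{Generation of embeddings}\label{sec:generation}

Fix $r$. A {\it local map} is a $C^r$ map $g:U\to\KK$ (holomorphic if $r=\omega$) on an open, possibly empty, set $U\subset\KK$, such that $g$ is real and increasing on $U\cap\RR$, with positive derivative. Compositions are taken on their natural domains. We write $g_n\to g$ if each compact subset of $\dom g$ lies in $\dom g_n$ for large $n$, and $g_n$ converges to $g$ on it in $C^r$ (uniformly if $r=\omega$). If $g_n\to g$ and $h_n\to h$, then $g_nh_n\to gh$.

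A {\it closed semigroup} is a set of local maps which contains the identity and is closed under composition and limits. It is then closed under restriction. The limits of compositions of given local maps form a closed semigroup, by a diagonal argument. We denote by $\cG(\rho)$ the one generated by the maps $f_s|_{(0,1)}$, extended to a thin rectangle over $(0,1)$ if $r=\omega$. A closed semigroup is {\it locally dense} if it contains all embeddings with domain and image in some ball.

Let $\Aff$ be the group of maps $x\mapsto ax+b$ of $\KK$ with $a>0$, $b\in\RR$. Put $L_a(x)=ax$ and $\tau_b(x)=x+b$. We shall use the following consequence of the chain rule. If $g_n\to g$, $x\in\RR\cap\dom g$, and $\eps_n\to0^+$, then
\begin{equation}\label{eq:zoom}
\eps_n^{-1}\bigl(g_n(x+\eps_n\,\cdot\,)-g_n(x)\bigr)\to L_{g'(x)}\quad\text{on }\KK .
\end{equation}
We say that a set of local maps {\it has all signs} if each of the four inequalities $A>0$, $A<0$, $S>0$, $S<0$ holds for some of its elements at some real point.

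\begin{lemma}\label{lem:generation}
A closed semigroup $\cH$ which contains $\Aff$ and has all signs contains every embedding.
\end{lemma}

\begin{proof}
For a real polynomial $X$, let $X^t$ be the time-$t$ map of $\dot x=X(x)$ on its natural domain in $\KK$. Let $\cV$ be the set of $X$ such that $X^t\in\cH$ for all $t\ge0$. We first note that
\begin{equation}\label{eq:euler}
g_\eps\in\cH\ \text{ and }\ \eps^{-1}(g_\eps-\id)\to X\text{ on }\KK\text{ as }\eps\to0^+\quad\Longrightarrow\quad X\in\cV .
\end{equation}
Indeed, the map induced by $g_\eps$ on jets of a finite order $i\le r$ is linear in $g_\eps$. So it equals $\id+\eps\hat X+o(\eps)$ uniformly on compact sets, where the smooth vector field $\hat X$ is the prolongation of $X$. The convergence of Euler's method for $\hat X$ gives $(g_{t/n})^n\to X^t$. For $r=\omega$, order $0$ suffices.

Applying \eqref{eq:euler} to $X^\eps Y^\eps$, we see that $\cV$ is a convex cone. Applying it to commutators of time-$\sqrt\eps$ maps, we see that $\cV\cap(-\cV)$ is a Lie algebra. This algebra contains $1$ and $x$.

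Suppose that $A(g)\ne0$ at a real point, with $g\in\cH$. After composing on both sides with affine maps, $g(x)=x+cx^2+o(x^2)$, where $c$ has the sign of $A(g)$. By \eqref{eq:euler} for $g_\eps(x)=g(\eps x)/\eps$, we get $cx^2\in\cV$. Both signs occur, so $\pm x^2\in\cV$, and $\cH$ contains the germs at $0$ of all maps $x/(1+bx)$, $b\in\RR$.

Now suppose that $S(g)\ne0$ at a real point. Composing with affine maps and one of these M\"obius maps, we obtain $g(x)=x+cx^3+o(x^3)$, where $c$ has the sign of $S(g)$. By \eqref{eq:euler} for $g_\eps(x)=g(\sqrt\eps x)/\sqrt\eps$, we get $cx^3\in\cV$. Hence $\pm x^3\in\cV$. Since $[x^2\partial_x,x^k\partial_x]=(k-2)x^{k+1}\partial_x$, all real polynomials belong to $\cV$.

Let $\theta$ be a $C^\infty$ (resp. holomorphic) embedding of the unit ball $B$. We show that $\theta,\theta^{-1}\in\cH$. We may assume that $\theta(0)=0$ and $\theta'(0)=1$. The embeddings $\theta_t(x)=\theta(tx)/t$ form a smooth isotopy from $\theta_0=\id$ to $\theta_1=\theta$, generated by the fields $X_t=(\partial_t\theta_t)\circ\theta_t^{-1}$. Let $K\subset B$ be a closed ball about $0$. Each $X_t$ can be approximated near $\theta_t(K)$, with any finite number of derivatives, by real polynomials. This is Weierstrass' theorem if $\KK=\RR$, and Runge's theorem followed by symmetrization if $\KK=\CC$. By the compactness of $[0,1]$, there are real polynomials $Y_t$, piecewise constant in $t$, which approximate $X_t$ on $\theta_t(K)$ uniformly in $t$. The time-one map of $\dot x=Y_t(x)$ and its inverse are compositions of polynomial flows, so they lie in $\cH$. By Gronwall's inequality they approximate $\theta$ and $\theta^{-1}$ on compact subsets of $\Int K$ and $\theta(\Int K)$. Thus $\theta,\theta^{-1}\in\cH$.

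A general $C^\infty$ (resp. holomorphic) embedding can be written as $(\theta R)R^{-1}$, where $R$ is an embedding of $B$ onto $\dom\theta$. In the complex case $R$ is the Riemann map with $R(0)\in\RR$ and $R'(0)>0$; if $\dom\theta=\CC$, then $\theta$ is affine. Finally, for finite $r$, every embedding is a limit of $C^\infty$ ones.
\end{proof}

A pair of embeddings $(\Theta,\Xi)$ is a {\it gate} of a closed semigroup $\cG$ if
\[
\Xi\,\alpha\,\Theta\in\cG\quad\text{for all }\alpha\in\Aff .
\]
The maps $\Theta w\Xi$ with $w\in\cG$ are called its {\it returns}.

\begin{lemma}\label{lem:gate}
Suppose that the set of returns of a gate $(\Theta,\Xi)$ of $\cG$ has all signs. Then $\cG$ contains every embedding with domain in $\dom\Theta$ and image in $\im\Xi$, and $\cG$ is locally dense on a ball in $\dom\Theta$.
\end{lemma}

\begin{proof}
Let $\cH$ be the set of local maps $g$ such that $\Xi\alpha g\beta\Theta\in\cG$ for all $\alpha,\beta\in\Aff$. It is closed under limits and contains $\Aff$. It contains the returns, because $\Xi\alpha(\Theta w\Xi)\beta\Theta=(\Xi\alpha\Theta)w(\Xi\beta\Theta)$.

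Take a return $T=\Theta w\Xi$ defined at some real point $x$. By \eqref{eq:zoom}, there are $\alpha_n,\beta_n\in\Aff$ with $\alpha_nT\beta_n\to\id$ on $\KK$. For $g,h\in\cH$,
\[
(\Xi\alpha g\alpha_n\Theta)\,w\,(\Xi\beta_nh\beta\Theta)
=\Xi\alpha g(\alpha_nT\beta_n)h\beta\Theta\to\Xi\alpha gh\beta\Theta .
\]
So $gh\in\cH$. By Lemma~\ref{lem:generation}, $\cH$ contains all embeddings. If $\theta$ is an embedding as in the statement, then $\Xi^{-1}\theta\Theta^{-1}\in\cH$, and hence $\theta\in\cG$.

Let $B\subset\dom\Theta$ be a small ball about $w(\Xi(x))$, on which a branch of $w^{-1}$ is an embedding into $\im\Xi$. An embedding $\theta$ with domain and image in $B$ equals $w(w^{-1}\theta)$, so it belongs to $\cG$.
\end{proof}

\section{Connecting lemmas}\label{sec:connecting}

In this section $\cG$ is a closed semigroup and $f\in\cG$ is signed. For a local map, this is understood to include that the four heteroclinic orbits lie in its domain. Stable and unstable sets always consist of real points. Put
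\[
(p,q)=(p_1,q_1),\qquad\lambda=f'(p),\qquad\mu=f'(q).
\]
Let $\vphi$ and $\psi$ be linearizing embeddings at $p$ and $q$ whose images are small balls about $0$.

\begin{lemma}\label{lem:unfold}
Let $h_0\in\cG$ send $q$ to $p$, and put $\chi(h_0)=(\vphi h_0\psi^{-1})'(0)$. Suppose that $\chi(h_0)\lambda^{m_k}\mu^{n_k}\to a>0$ for some integers $m_k,n_k\to+\infty$.
\begin{enumerate}
\item We have $\vphi^{-1}L_a\psi\in\cG$.
\item Suppose that $h_0$ belongs to a continuous family $(h_t)_{|t|<t_0}$ of elements of $\cG$ defined near $q$, and that $t\mapsto h_t(q)$ is strictly monotone. Then $\vphi^{-1}\tau_bL_a\psi\in\cG$ for all $b\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_k\to0$ with $\vphi(h_{t_k}(q))=b\lambda^{-m_k}$ for large $k$. In the first case take $b=t_k=0$. By \eqref{eq:zoom},
\[
H_k=L_\lambda^{m_k}(\vphi h_{t_k}\psi^{-1})L_\mu^{n_k}\to\tau_bL_a\quad\text{on }\KK .
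\]
The map $\vphi^{-1}H_k\psi$ is a restriction of $f^{m_k}h_{t_k}f^{n_k}\in\cG$, and it converges to $\vphi^{-1}\tau_bL_a\psi$.
\end{proof}

\begin{lemma}\label{lem:signs}
Suppose that $(\psi,\vphi^{-1})$ is a gate of $\cG$. Suppose also that, for each $i$, some element of $\cG$ sends a point of $W^u(p)$ to $p_i$, and some element sends $q_i$ into $W^s(q)$. Then the returns of the gate have all signs.
\end{lemma}

\begin{proof}
Fix $i$. Composing with iterates of $f$, we get $u,v\in\cG$ and a real $x\in\dom\vphi$ with $u(x)=p_i$ and $v(q_i)\in\dom\psi$. Let $\vphi_i,\psi_i$ be linearizations at $p_i,q_i$, with multipliers $\lambda_i,\mu_i$. Let $T_i=\psi_if^k\vphi_i^{-1}$ be the transition map, restricted to a small ball about $\vphi_i(z_i)$. The return $\psi\,vf^{k+2n}u\,\vphi^{-1}$ extends
\[
(\psi v\psi_i^{-1})L_{\mu_i}^n\circ T_i\circ L_{\lambda_i}^n(\vphi_iu\vphi^{-1}).
\]
By \eqref{eq:zoom}, there are $\alpha_n,\beta_n\in\Aff$ such that both $\alpha_n(\psi v\psi_i^{-1})L_{\mu_i}^n$ and $L_{\lambda_i}^n(\vphi_iu\vphi^{-1})\beta_n$ converge to the identity. Thus $T_i$ is a limit of returns composed with affine maps. By \eqref{eq:cocycle}, each non-zero sign $\tau_A(z_i)$ or $\tau_S(z_i)$ is attained by a return.
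\end{proof}

\section{Creation of cycles}\label{sec:cycle}

With the above notation, we say that $\cG$ has a {\it cycle} if it contains a signed map $f$ such that:
\begin{description}
\item[(C1)] $\log\lambda/\log\mu$ is irrational;
\item[(C2)] some element of $\cG$ sends $q$ to $p$;
\item[(C3)] each of $q,p_1,\dots,p_4$ is the image of a point of $W^u(p)\setminus\{p\}$ under an element of $\cG$;
\item[(C4)] each of $p,q_1,\dots,q_4$ is sent by elements of $\cG$ to points of $W^s(q)$ on both sides of $q$.
\end{description}
If $\cG=\cG(\rho)$, and $f$ and all these elements are words, we speak of a {\it cycle of words}.

\begin{prop}\label{prop:cycle}
If $\cG$ has a cycle, then it is locally dense and contains every embedding with domain in $\dom\psi$ and image in $\dom\vphi$.
\end{prop}

We first deduce the density theorem.

\begin{proof}[Proof of Theorem~\ref{thm:dense} from Proposition~\ref{prop:cycle}]
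Take $f=f_0$, and an open interval $V$ whose closure lies strictly between $p$ and $q$. Let $O$ be the union of the images of $V$ under all words in $f_1,f_2$. This set is open and forward invariant under $f_1,f_2$. By the blender property, its closure contains $J$.

Choose $\tilde q\in O$ close to $q$, and a point $\tilde p$ of its forward $(f_1,f_2)$-orbit close to $p$. Then $\tilde p\in O$. For each of the remaining distinct points among $p_2,p_3,p_4$, choose a nearby point of $O$. Choose $\tilde\lambda,\tilde\mu$ close to $\lambda,\mu$ with $\log\tilde\lambda/\log\tilde\mu$ irrational. We require that $f_0+P$ fix the chosen points and have multipliers $\tilde\lambda,\tilde\mu$ at $\tilde p,\tilde q$. These are at most seven Hermite interpolation conditions, with nodes bounded away from each other and arbitrarily small data. So they have an arbitrarily small solution of degree at most $6$.

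The map $f_0+P$ is signed by (F1), and (C1), (C2) hold by construction. The interval $V$ still lies in $W^u(\tilde p)\setminus\{\tilde p\}$, which gives (C3). The blender property gives (C4). By Proposition~\ref{prop:cycle} and Remark~\ref{rmk:trivial}, the new triple is universal. The last assertion of the theorem now follows from Theorem~\ref{thm:robust}, which is proved independently in the next section.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Let $h\in\cG$ send $q$ to $p$. By (C1), every positive number is a limit of products $\lambda^{m}\mu^{n}$ with $m,n\to+\infty$. So Lemma~\ref{lem:unfold}(1) gives $D_a=\vphi^{-1}L_a\psi\in\cG$ for all $a>0$.

By (C3), there are $u\in\cG$ and a real $x\in\dom\vphi\setminus\{p\}$ with $u(x)=q$. By (C4), there is $v\in\cG$ such that $v(p)\in\dom\psi$ and $\psi(v(p))$ has the sign of $\vphi(x)$. Put $a_0=\vphi(x)/\psi(v(p))>0$ and
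\[
h_t=h\,u\,D_{a_0+t}\,v\,h\in\cG .
\]
For $t=0$ the successive images of $q$ are $p$, $v(p)$, $x$, $q$, $p$. Moreover, $h_t(q)$ is strictly monotone in $t$. By Lemma~\ref{lem:unfold}(2), applied for every $a>0$, the pair $(\psi,\vphi^{-1})$ is a gate. Lemmas~\ref{lem:signs} and~\ref{lem:gate} finish the proof.
\end{proof}

\section{Robustness of universal dynamics}\label{sec:robust}

Conditions (C1) and (C2) are not open. In this section we replace them by strict inequalities. Put $I=[-4,4]$. Two maps $k_+,k_-$ defined near $I$ form a {\it covering pair} if
\[
\tfrac12<k_\pm'<\tfrac34\text{ on }I,\qquad k_\pm(I)\subset\Int I,\qquad
[-2,2]\subset k_+((-2,2))\cup k_-((-2,2)).
\]
A {\it test family} consists of the following thirteen maps.
\begin{description}
\item[(T1)] Eight maps $g_e$, $e=(e_1,e_2,e_3)\in\{\pm1\}^3$, such that on $[-1,1]$
\[
0<e_1(g_e-\id)<1,\qquad e_2\log g_e'>0,\qquad e_3A(g_e)>0,\qquad S(g_e)>0 .
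\]
\item[(T2)] A covering pair $k_\pm$, and two maps whose inverses form a covering pair $\tilde k_\pm$.
\item[(T3)] A signed map $f$, defined on $I$, with all $p_i,q_i$ in $\Int I$.
\end{description}

\begin{prop}\label{prop:test}
A closed semigroup which contains a test family is locally dense on a ball contained in $\dom f$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:robust} from Proposition~\ref{prop:test}]
Consider $13$-tuples of $C^3$ maps from $[-10,10]$ to $(-10,10)$ with positive derivative. By (F1), the test families form an open set among them. This set is not empty. For small $\eta>0$, the maps
\[
g_e(x)=x+e_1\eta+e_2\eta^2x+e_3\eta^3x^2+\eta^4x^3
\]
satisfy (T1), since $S(g_e)=6\eta^4+O(\eta^6)$. The maps $\frac23x\pm1$ form a covering pair, and their inverses send $I$ into $(-8,8)$. Signed maps exist by (F2). It remains to extend these maps suitably to $[-10,10]$.

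Let $\rho\in\cU(\Lambda)$. By universality, there are words $\gamma_j$ and a $C^3$ diffeomorphism $\Phi$ from $[-10,10]$ into $[0,1]$ such that the maps $\Phi^{-1}\rho^{\gamma_j}\Phi$ form a test family. By openness we may take $\Phi$ to be a polynomial with image in $(0,1)$. Then the maps $\Phi^{-1}\tilde\rho^{\gamma_j}\Phi$ form a test family for all $\tilde\rho$ in a $C^3$-neighborhood of $\rho$.

Suppose that such a $\tilde\rho$ is of class $C^r$. Restrict $\Phi$ to a thin neighborhood of $[-10,10]$ in $\KK$ on which it is injective. The thirteen maps are then local maps of class $C^r$, and the closed semigroup they generate is locally dense by the proposition. Conjugating by $\Phi$, we see that $\tilde\rho$ is locally $C^r$-dense. With Remark~\ref{rmk:trivial}, the case $r=3$ gives the openness of $\cU(\Lambda)$, and the case $\tilde\rho=\rho$ gives the equivalences.
\end{proof}

In the rest of this section $\cG$ contains a test family. The proof of the proposition takes three lemmas. The first one finds translations at a small scale.

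\begin{lemma}\label{lem:small}
There are $\sigma\in\{\pm1\}$ and affine maps $\Phi_n(y)=c_n+\delta_ny$, with $c_n\in[-\frac32,\frac32]$ and $\delta_n\to0^+$, having the following property. For each $t\ge0$ there are $w_n\in\cG$ with $\Phi_n^{-1}w_n\Phi_n\to\tau_{\sigma t}$ on $\KK$.
\end{lemma}

\begin{proof}
{\it Step 1: an orbit with bounded $2$-jets.}
We define $W_0=\id$ and $W_k=G_kW_{k-1}$ inductively, and write
\[
x_k=W_k(0),\qquad D_k=W_k'(0),\qquad A_k=A(W_k)(0).
\]
As $G_k$ we take a map $g_e$ for which $e_1x_{k-1}$, $e_2\log D_{k-1}$ and $e_3A_{k-1}$ are all non-positive. By (T1), $x_k\in[-1,1]$ for all $k$. The increments of $\log D_k$ are bounded and directed towards $0$, so $\log D_k$ is bounded. The same then holds for $A_k=A_{k-1}+A(G_k)(x_{k-1})D_{k-1}$.

{\it Step 2: distortion.}
For large $N$, put $\delta=N^{-2/3}$ and $F_k(y)=(W_k(\delta y)-x_k)/\delta$. Fix a finite $i$ with $3\le i\le r$, taking $i=3$ if $r=\omega$. We claim that, for all $k\le N$, the map $F_k$ is defined on the closed unit ball of $\KK$, and on this ball
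\begin{equation}\label{eq:dist}
\|F_k-L_{D_k}\|_{C^i}=O(N^{-1/3}).
\end{equation}
Here and below the constants do not depend on $k$ and $N$.

Suppose that $\|F_l-L_{D_l}\|_{C^i}\le1$ for all $l<k$. The points $W_l(\delta y)$, $l<k$, are then $O(\delta)$-close to $[-1,1]$, so $F_k$ is defined. By \eqref{eq:cocycle},
\[
S(F_k)=\delta^2\sum_{l=0}^{k-1}S(G_{l+1})(x_l+\delta F_l)\cdot(F_l')^2 ,
\]
and this is $O(N\delta^2)=O(N^{-1/3})$ in $C^{i-3}$. The function $a=A(F_k)$ satisfies $a'=S(F_k)+a^2/2$ and $a(0)=\delta A_k=O(\delta)$. Integrating along radii, and then differentiating the equation, we get $a=O(N^{-1/3})$ in $C^{i-2}$. Since $(\log F_k')'=a$, $F_k(0)=0$ and $F_k'(0)=D_k$, we obtain \eqref{eq:dist} for $k$. For large $N$ its right-hand side is less than $1$, so the induction continues.

{\it Step 3: words close to the identity.}
The $N+1$ points $(x_k,\log D_k)$, $0\le k\le N$, lie in a fixed rectangle. It can be covered by $O(N^{41/42})$ rectangles with sides $N^{-5/6}$ and $N^{-1/7}$. Hence two of the points, with indices $k<l$, lie in the same one. Put $v_N=G_l\cdots G_{k+1}$. In the chart $y\mapsto x_k+\delta y$, this map reads
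\[
E_N=\delta^{-1}(x_l-x_k)+F_lF_k^{-1}.
\]
We have $|x_l-x_k|/\delta\le N^{-1/6}$ and $D_l/D_k\to1$. So \eqref{eq:dist} gives $E_N\to\id$ on a fixed ball about $0$. On the other hand, $S(E_N)(0)>0$ by (T1) and \eqref{eq:cocycle}. Therefore there are real $y_N\to0$ with $d_N=E_N(y_N)-y_N\neq0$. Note that $d_N\to0$. We pass to a subsequence on which $\sigma=\sgn d_N$ is constant.

{\it Step 4: iteration.}
Fix $n\ge1$. In the chart $y\mapsto y_N+n|d_N|y$, the map $E_N$ sends $0$ to $\sigma/n$ and has derivative $E_N'(y_N+n|d_N|y)$. Thus it converges to $\tau_{\sigma/n}$ on $\KK$ as $N\to\infty$. Choose $N=N(n)\ge n$ so large that $n|d_N|\le1$ and, for all $j\le n^2$, the $j$-th iterate is $1/n$-close to $\tau_{\sigma j/n}$ on the ball of radius $n$. Closeness is meant in $C^{\min(r,n)}$, or uniformly if $r=\omega$. Let $\Phi_n$ be the composition of the two charts, and let $w_n$ be the $\lfloor tn\rfloor$-th iterate of $v_{N(n)}$. After discarding finitely many $n$, these have the required properties.
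\end{proof}

The second lemma is a standard form of bounded distortion. Let $U$ be the $\eta$-neighborhood of $I$ in $\KK$. We take $\eta$ so small that each of the maps $k=k_\pm,\tilde k_\pm$ satisfies $\re k'\ge\frac12$ and $|k'|\le\frac34$ on $\overline U$. These maps are then embeddings of $U$ into $U$.

\begin{lemma}\label{lem:compact}
There is $R>0$ such that $|u(z)-u(\xi)|\le R\,u'(\xi)$ for every composition $u$ of $k_\pm$ and all $z\in U$, $\xi\in I$. Any sequence of such compositions with lengths tending to infinity has a subsequence along which $(u-u(0))/u'(0)$ converges to an embedding of $U$. The same holds for $\tilde k_\pm$.
\end{lemma}

\begin{proof}
Write $P_j=k_{s_j}\cdots k_{s_1}$. Then
\begin{equation}\label{eq:series}
A(P_m)=\sum_{j=0}^{m-1}\bigl(A(k_{s_{j+1}})\circ P_j\bigr)\cdot P_j' .
\end{equation}
As $|P_j'|\le(3/4)^j$, the sums are uniformly bounded on $U$. This proves the first statement.

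If $r\le\infty$, we have $\|P_j'\|_{C^{i-1}}=O((3/4)^j)$ for each finite $i\le r$, by induction on $i$. Indeed, the estimate for $i<r$ bounds \eqref{eq:series} in $C^{i-1}$, and $P_m''=A(P_m)\cdot P_m'$ gives the estimate for $i+1$. So the terms of \eqref{eq:series} decay geometrically in $C^{r-2}$, and they do so uniformly if $r=\omega$.

Take a subsequence along which every letter $s_j$ is eventually constant. Then $A(u)$ converges, and hence so do the normalized maps. The limit has non-vanishing derivative. In the complex case it is injective by Hurwitz's theorem.
\end{proof}

The third lemma brings the translations back to a fixed scale. It also removes the restriction on their direction.

\begin{lemma}\label{lem:trans}
There are embeddings $\Theta,\Xi$ with $\dom\Theta=\im\Xi=U$ such that $\Xi\tau_t\Theta\in\cG$ for all $t\in\RR$.
\end{lemma}

\begin{proof}
Take $\sigma,c_n,\delta_n$ from Lemma~\ref{lem:small}, and a constant $R$ valid for both pairs in Lemma~\ref{lem:compact}. For large $n$, the point $c_n-\sigma R\delta_n$ lies in $[-2,2]$. By the covering property, it has an infinite backward orbit in $[-2,2]$ under $k_\pm$. Each step multiplies the derivative by a factor in $(\frac12,\frac34)$. Stopping at the right moment, we find a composition $u_n$ of $k_\pm$ and $\xi_n\in[-2,2]$ with
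\[
u_n(\xi_n)=c_n-\sigma R\delta_n,\qquad\delta_n/2\le u_n'(\xi_n)\le\delta_n .
\]
In the same way we find a composition $\tilde u_n$ of $\tilde k_\pm$ for the point $c_n+\sigma R\delta_n$. We regard both as maps on $U$. By (T2), $u_n$ and $\tilde u_n^{-1}$ belong to $\cG$.

By Lemma~\ref{lem:compact}, along a subsequence $\Phi_n^{-1}u_n\to\Theta$ and $\Phi_n^{-1}\tilde u_n\to\tilde\Theta$, where $\Theta,\tilde\Theta$ are embeddings of $U$ with
\[
|\Theta+\sigma R|\le R,\qquad|\tilde\Theta-\sigma R|\le R .
\]
Put $\Xi=\tilde\Theta^{-1}$, so that $\tilde u_n^{-1}\Phi_n\to\Xi$. For $t\ge0$, Lemma~\ref{lem:small} gives
\[
\tilde u_n^{-1}w_nu_n=(\tilde u_n^{-1}\Phi_n)(\Phi_n^{-1}w_n\Phi_n)(\Phi_n^{-1}u_n)\to\Xi\tau_{\sigma t}\Theta .
\]
For $t<0$, the map $\Xi\tau_{\sigma t}\Theta$ has empty domain, because $\sigma\re\Theta\le0\le\sigma\re\tilde\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
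We use the notation of Section~\ref{sec:connecting} for the map $f$ of (T3). Let $Z$ be the image under $\Xi^{-1}$ of the closed interval between $p$ and $q$. If $\Theta\Xi$ and $\Theta f\Xi$ were both affine on $Z$, then so would be $\Xi^{-1}f\Xi$, and we would have $\lambda=\mu$. Hence there is $w\in\{\id,f\}$ such that the derivative of $T=\Theta w\Xi$ is not constant on $Z$.

For $z\in Z$, the map $T_z=\tau_{-T(z)}T\tau_z$ fixes $0$. For $j\ge1$, consider
\[
h_t=\Xi\,\tau_{t+\Xi^{-1}(p)}\,(T_z)^j\,\tau_{-\Theta(q)}\,\Theta .
\]
This is a composition of copies of $w$ and of maps $\Xi\tau_s\Theta$, so it lies in $\cG$. We have $h_0(q)=p$, the function $t\mapsto h_t(q)$ is strictly increasing, and $\chi(h_0)=c\,T'(z)^j$ with $c>0$ independent of $z$ and $j$. Fix $j$ so large that, as $z$ runs over $Z$, these numbers cover an interval $[c_0,\lambda c_0]$ with $c_0>0$.

Let $a>0$. For each large $n$, choose $m$ with $\lambda^m\mu^n\in[a/(\lambda c_0),a/c_0]$. Along a subsequence these products converge to some $\nu$, and there is $z\in Z$ with $\chi(h_0)=a/\nu$. By Lemma~\ref{lem:unfold}(2), $\vphi^{-1}\tau_bL_a\psi\in\cG$ for all $b$. Thus $(\psi,\vphi^{-1})$ is a gate.

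Any point of $I$ is sent to any other by some map $\Xi\tau_t\Theta$. So Lemma~\ref{lem:signs} applies, and Lemma~\ref{lem:gate} completes the proof.
\end{proof}

\section{Arbitrary growth and quasi-analyticity}\label{sec:growth}

We recall some standard facts on Denjoy--Carleman classes; see \cite{Ko,Th}. If $C^M$ is not quasi-analytic, it contains bump functions with arbitrarily small support, equal to $1$ near a given point. If it is quasi-analytic, consider the larger class of functions with $|f^{(k)}|\le C^{k+1}k!\,m_k$ for some $C$. This class is closed under composition, and none of its non-zero elements is flat at a point.

Let $\cF$ be as in Theorem~\ref{thm:growth}(1). We need two of its properties. First, if $\zeta\in\cF$ is a bump function and real holomorphic functions $u_n$ tend to $0$ on a complex neighborhood of its support, then $\zeta u_n\to0$ in $\cF$. This follows from the formulas of Cauchy and Leibniz, using $m_jm_{k-j}\le m_k$ and $m_k^{1/k}\to\infty$.

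Second, polynomials are dense in $\cF$. For $C^M$, note that a sequence which is bounded in all the norms and converges in $C^\infty$ converges in $C^M$. So we may approximate $f$ by $f(\frac12+t(x-\frac12))$ with $t<1$, cut this function off outside a neighborhood of $[0,1]$, and convolve it with a narrow Gaussian. The result is entire, and its Taylor polynomials converge in $C^M$.

\begin{prop}\label{prop:many}
Let $\cN$ be a non-empty open subset of $\cU(\Lambda)\cap\cF^\Lambda$. There are arbitrarily long words $\gamma$ such that $\sup_{\rho\in\cN}\#\Fix_a(\rho^\gamma)=\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:growth} from Proposition~\ref{prop:many}]
(1) We use the Baire argument of \cite{K,AST}. For each $n$, consider the set of $\rho$ such that $\#\Fix_a(\rho^\gamma)\ge|\gamma|\,a_{|\gamma|}$ for some word with $|\gamma|\ge n$. It is open, and by the proposition it is dense. Every element of the intersection of these sets has the required growth.

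(2) Let $\cN$ be a $\|\cdot\|_1$-ball about the given element, so small that its $C^\infty$-closure lies in $\cA^\infty(\Lambda)$. It suffices to bound $\#\Fix(\rho^\gamma)$ on $\cN$ for each non-empty word $\gamma$. Suppose that $\#\Fix(\rho_j^\gamma)\to\infty$ with $\rho_j\in\cN$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty$ to some $\rho$ whose generators have finite norm $\|\cdot\|_1$. Along a further subsequence, an unbounded number of fixed points accumulate at one point. By Rolle's theorem, $\rho^\gamma-\id$ is flat there, so it vanishes identically. This contradicts $\rho^\gamma(0)>0$.
\end{proof}

To prove the proposition, we need a word close to the identity which passes through the support of the perturbation only once. We obtain it from a cycle, since a cycle involves only countably many points.

\begin{lemma}\label{lem:cycles}
The set $\cN$ contains a polynomial family with a cycle of words.
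\end{lemma}

\begin{proof}
Take a polynomial family $\rho=(f_s)\in\cN$. It is locally dense by Theorem~\ref{thm:robust}. Approximating suitable embeddings, we find a signed word $f$ and words which satisfy (C3) and (C4), with all $p_i,q_i$ in the ball of local density. These properties persist under $C^3$-small perturbations. Fix $\eps>0$ so small that they hold for all $\rho_t=(f_s+t)_{s\in\Lambda}$ with $|t|\le\eps$, and that these families lie in $\cN$.

Every non-empty word satisfies $\partial_t\rho_t^\gamma\ge1$. Hence the continuation $q(t)$ of the attractor increases with $t$, and the continuation $p(t)$ of the repeller decreases. By local density, there is a non-empty word $\gamma$ with $|\rho^\gamma(q)-p|<\eps$. The function $\rho_t^\gamma(q(t))-p(t)$ has derivative at least $1$, so it vanishes at some $|t|<\eps$. This gives (C2).

Let $Y$ be the finite set of points visited, letter by letter, by this connection and by the periodic orbits of $p(t)$ and $q(t)$. Take polynomials $P_s$ with $P_s=0$ and $P_s'=f_s'$ on $Y$, and add $(e^\nu-1)P_s$ to the generators. This preserves (C2), and adds $\nu\ell$ to both $\log\lambda$ and $\log\mu$, where $\ell$ is the length of $f$. Their ratio is not constant in $\nu$, so (C1) holds for arbitrarily small $\nu$.
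\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Take $\rho$ from Lemma~\ref{lem:cycles}, and work with $r=\omega$. Consider the following finitely many orbits: the periodic orbits of the $p_i$ and $q_i$, the heteroclinic orbits of the $z_i$, the connections in (C2)--(C4), the backward $f$-orbits of the initial points in (C3), and the forward $f$-orbits of the final points in (C4). Followed letter by letter, they visit a countable compact set $X\subset(0,1)$.

Let $x_0$ be a point between $p$ and $q$, and let $(x_k)_{k\in\ZZ}$ be its full $f$-orbit, followed letter by letter. Each $x_k$ is a strictly increasing function of $x_0$. A non-empty word is analytic and moves $0$, so it has finitely many fixed points. Hence we can choose $x_0$ so that no $x_k$ lies in $X$ or is fixed by a non-empty word. The $x_k$ are then distinct and accumulate only on $X$. Take a closed interval $V$ about $x_0$ which is disjoint from $X$ and contains no other $x_k$.

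Let $\cG_V$ be the closed semigroup generated by the restrictions of the generators to $\{\re z\notin V\}$. It still has the cycle, so Proposition~\ref{prop:cycle} applies to it, with small enough charts $\vphi,\psi$. Choose $m$ with $x_{-m}\in\dom\vphi$ and $x_m\in\dom\psi$. Let $u$, $f_s$ and $v$ be the words which carry, along our orbit, $x_{-m}$ to $x_0$, $x_0$ to $x_1$, and $x_1$ to $x_m$. The germs of $u$ at $x_{-m}$ and of $v$ at $x_1$ belong to $\cG_V$. By Proposition~\ref{prop:cycle}, so does the germ of $(vf_su)^{-1}$ at $x_m$. Therefore $\cG_V$ contains the germ at $x_1$ of
\[
f_s^{-1}=u\,(vf_su)^{-1}\,v .
\]
That is, there are words $w_n$ which converge to $f_s^{-1}$ uniformly on a disc $\Delta$ about $x_1$ and which, started in $\Delta$, never apply a generator at a point of $V$. Their lengths tend to infinity, since no non-empty word is the identity on an interval. On a small disc $\Delta'$ about $x_0$ we have $w_n^{-1}\to f_s$ uniformly, with values in a compact subset of $\Delta$.

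Take a bump function $\zeta\in\cF$ supported in $V\cap\Delta'$ and equal to $1$ on an interval $V'$. Replace $f_s$ by
\[
\tilde f_s(x)=f_s(x)+\zeta(x)\bigl(w_n^{-1}(x)-f_s(x)+\eta\sin Kx\bigr).
\]
For every large $n$ and every $K>0$, the new family lies in $\cN$ if $\eta>0$ is small enough. The word $w_n$ is unchanged on $\Delta\cap\RR$. So on $V'$ we have
\[
w_n\tilde f_s(x)=w_n\bigl(w_n^{-1}(x)+\eta\sin Kx\bigr).
\]
Every $x\in\Int V'$ with $\cos Kx=-1$ is an attracting fixed point of this map. As $K$ is arbitrary, the proposition follows.
\end{proof}

\section{The exponential bound for analytic actions}\label{sec:analytic}

A word of length $n$ may extend holomorphically only to an exponentially thin neighborhood of some points. However, the interval can be covered by $O(n)$ discs on which the word is bounded, and this is enough to count its fixed points. The distortion estimate below is the usual complex version of the Denjoy--Schwartz argument; compare \cite[Section 5]{De}.

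\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Choose $\eta,K>0$ such that, on the closed complex $\eta$-neighborhood of $[0,1]$, each $f_s$ is holomorphic, $f_s'\ne0$, and $|A(f_s)|\le K$. Put
\[
c=\min\Bigl\{\frac\eta2,\frac{\log2}{2K},\frac13\Bigr\},\qquad\kappa=\frac12\min_sf_s(0)>0 .
\]
For a word $\gamma=s_n\cdots s_1$ with $n\ge1$, let $W_0=\id$, $W_k=f_{s_k}\cdots f_{s_1}$, and
\[
\Sigma(x)=\sum_{k=0}^nW_k'(x),\qquad R(x)=c/\Sigma(x)\le c .
\]
Each $W_k$ is an increasing map of $[0,1]$ into itself, so $\int_0^1\Sigma\le n+1$.

Fix $x\in[0,1]$. We claim that each $W_k$ extends holomorphically to the disc $|z-x|<R(x)$, with
\begin{equation}\label{eq:complex}
\bigl|\log\bigl(W_k'(z)/W_k'(x)\bigr)\bigr|\le\log2 .
\end{equation}
If this holds for all $l<k$, then $|W_l(z)-W_l(x)|\le2W_l'(x)R(x)\le\eta$ for these $l$. So $W_k$ is defined, and the left-hand side of \eqref{eq:complex} is at most $2KR(x)\sum_{l<k}W_l'(x)\le2Kc\le\log2$. This proves the claim.

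It follows that $u=(W_n-\id)/2$ satisfies $|u|\le(1+3c)/2\le1$ on the disc, and that $\frac12\le\Sigma(y)/\Sigma(x)\le2$ for all $y\in[0,1]$ in the disc. The extensions to different discs agree on their intersections. Moreover, $u(0)\ge\kappa$.

Put $x_0=0$, $R_j=R(x_j)$ and $x_{j+1}=\min\{1,x_j+R_j/16\}$, until $x_m=1$. Each step except possibly the last contributes at least $c/32$ to $\int\Sigma$. Therefore
\[
m\le32(n+1)/c+1 .
\]
The closed discs $\Delta_j=\{|z-x_j|\le R_j/8\}$ cover $[0,1]$. Put $M_j=\max_{\Delta_j}|u|$. Since $R_j\le2R_{j+1}$, the disc $\Delta_j$ lies in $\{|z-x_{j+1}|\le R_{j+1}/2\}$. Hadamard's three circles theorem, for the radii $R_{j+1}/8$, $R_{j+1}/2$ and $R_{j+1}$, gives $M_j\le M_{j+1}^{1/3}$. Hence $M_j\ge\kappa^{3^j}$.

Suppose that $u$ has $\nu_j$ zeros in $\Delta_j$. For each of them, the Blaschke factor of the disc $|z-x_j|<R_j$ has modulus at most $16/63<e^{-1}$ on $\Delta_j$. By the maximum principle, $M_j\le e^{-\nu_j}$. So $\nu_j\le3^j\log(1/\kappa)$, and
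\[
\#\Fix(\rho^\gamma)\le\sum_{j=0}^m\nu_j\le3^{m+1}\log(1/\kappa).
\]
Summing over the $(\#\Lambda)^n$ words of length $n$, we obtain the theorem.
\end{proof}

\section{An example with two generators}\label{sec:example}

It is convenient to use the interval $[-3,\frac32]$, which we identify affinely with $[0,1]$. The quartic below is of the type used in \cite[Section 9]{AST}. Put
\[
P(x)=x(x-1)(x^2-4),\qquad f(x)=x+\frac{P(x)}{1000},
\]
\[
a(x)=\frac75+\Bigl(\frac7{17}\Bigr)^{1/100}\Bigl(x-\frac75\Bigr),\qquad b=f\circ a^{-1}.
\]

\begin{prop}
The pair $(a,b)$ is $C^\omega$-universal. Every $C^r$ pair sufficiently $C^3$-close to it is $C^r$-universal, for $3\le r\le\infty$ and $r=\omega$.
\end{prop}

\begin{proof}
Write $a(y)-y=\eta(\frac75-y)/1000$, where $8.8<\eta<8.9$. For $x\in[-3,\frac32]$, the point $y=a^{-1}(x)$ lies in $[-3.04,1.501]$, where $f'>0$. The sign of $b(x)-x$ is that of
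\[
Q(y)=P(y)-\eta\bigl(\tfrac75-y\bigr).
\]
We have $P\ge60$ on $[-3.04,-3]$, $P<2$ on $[-2.04,1]$, and $P<-1.3$ on $[1.5,1.501]$. So $Q$ is positive on the first of these intervals and negative on the other two. It follows that $a$ and $b$ map $[-3,\frac32]$ into its interior, and that $b(x)<x$ on $[-2,1]$.

The fixed points of the word $f=b\circ a$ are $-2$, $0$, $1$, with multipliers $0.976$, $1.004$, $0.997$. Since $1.004\cdot0.976<1<1.004\cdot0.997$, fact (F2) shows that $f$ is signed, and we may take $(p,q)=(0,-2)$. Then $W^u(p)=(-2,1)$ and $W^s(q)=[-3,0)$.

Condition (C1) holds because $\lambda=251/250$, $\mu=122/125$, and $251$ is prime. Condition (C2) holds because $a^{100}(-2)=0$. For (C3), the points $a(-2)$ and $a^{-1}(0)$ lie in $(-2,0)$, and are sent to $q$ by $b$ and to $p$ by $a$, respectively. For (C4), the iterates of $b$ carry each of $-2,0,1$ to the left of $-2$. From there the iterates of $a$ move it towards $\frac75$ in steps shorter than $0.04$, so they visit $(-2,0)$.

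Thus $(a,b)$ has a cycle of words. The statement follows from Proposition~\ref{prop:cycle} and Theorem~\ref{thm:robust}.
\end{proof}

\end{document}
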